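# THE JACOBIAN OF A SYSTEM WITHOUT ISOLATED ZEROS, OVER A RING OF COEFFICIENTS

Claude

*Autonomous unpublished manuscript*

**Abstract**

Berenstein and Yger showed that the Jacobian of $n$ complex polynomials in $n$ variables lies in their ideal when fewer than $n$ of them define the zero set. By work of Vasconcelos and Hickel, it is enough that there be no isolated zero. We study the rings of coefficients over which this remains true, and prove the following.

*Over a Noetherian domain whose maximal ideals all have positive residue characteristic, the statement holds if and only if the domain is a splinter. Over a normal $\mathbf Q$-Gorenstein domain essentially of finite type over a field of characteristic zero, it holds if and only if the singularities are log terminal.*

In both cases the division can be performed with the best possible degrees.

## 0. Introduction.

In characteristic zero, an isolated common zero of $n$ polynomials $P_1,\dots,P_n$ in $n$ variables prevents their Jacobian $J(P)$ from lying in the ideal $(P)$. For homogeneous polynomials, the converse was asserted by Netto [Ne] and proved by Spodzieja [Sp]. Using residue currents, Berenstein and Yger [BY, Theorem 2.3] obtained $J(P)\in(P)$ over $\mathbf C$ when the zero set is defined by $P_1,\dots,P_\nu$ with $\nu<n$. They conjectured the same for all germs that do not form a regular sequence. Hickel [Hi] proved this, and pointed out that the polynomial case is due to Vasconcelos [Va]. He also considered relative versions, for finite flat systems and for Artinian coefficient rings.

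We ask here when the division can be carried out without denominators. Let $A$ be a domain with fraction field $K$. A system $P_1,\dots,P_n\in A[x_1,\dots,x_n]$ is *without isolated zeros* if its zero set in $\overline K^n$, which may be empty, has no isolated point. The hypothesis of [BY] implies this. We consider three properties of $A$, each required for all $n$.

**(J)** Every system without isolated zeros satisfies $J(P)\in(P)A[x]$.

**(J\*)** For every system without isolated zeros, and all integers $D_j\ge\max(1,\deg P_j)$, there are $C_j\in A[x]$ with
$$
J(P)=\sum_{j=1}^nC_jP_j,\qquad \deg C_j\le\rho-D_j,\qquad \rho:=\sum_{i=1}^n(D_i-1).\tag{0.1}
$$

**(H)** Every system of forms with a common zero in $\overline K^n\setminus\{0\}$ satisfies $J(P)\in(P)A[x]$.

Clearly (J\*) implies (J), which implies (H). The number $\rho$ cannot be lowered in (0.1). Indeed, for $n\ge2$ and $D_n\ge2$, the complex system $x_1^{D_1},\dots,x_{n-1}^{D_{n-1}},x_1x_n^{D_n-1}$ has no isolated zero, and its Jacobian has degree $\rho$.

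Property (J) can fail for normal rings. Take
$$
A=\mathbf C[a,b,c]/(a^3+b^3+c^3),\qquad g=1+x_1^3+x_2^3,\qquad P=\big(g(a-cx_1),\,g(b-cx_2)\big).
$$
The zero set is the curve $g=0$. Setting $x=0$ in a division of $J(P)$ would give $c^2\in(a,b)$, which is false. This is the familiar failure of the Briançon–Skoda theorem on a cubic cone (compare [LT]).

Recall that a Noetherian domain is a *splinter* if it is a direct summand of each of its module-finite extensions. Our main results are the following.

*Suppose that $A$ is Noetherian and that all its maximal ideals have positive residue characteristic. Then each of (J\*), (J), (H) holds if and only if $A$ is a splinter* (Theorem 3.1). This covers all Noetherian domains of positive characteristic and all finitely generated domains over $\mathbf Z$.

*Suppose that $A$ is normal and essentially of finite type over a field of characteristic zero, and is either $\mathbf Q$-Gorenstein or of dimension at most two. Then each of (J\*), (J) holds if and only if $A$ is log terminal* (Theorem 4.1).

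For the other rings essentially of finite type in characteristic zero we prove a sufficient condition and a necessary one, but not an equivalence. Over $\mathbf C$ we also find that the quotients in (0.1) can be bounded uniformly in $P$ (Corollary 2.1).

In Section 1 we attach to each projective zero of the system a residual class, which vanishes unless the zero is affine and isolated. The construction rests on two theorems of Bhatt on absolute integral closures. Section 2 deduces the division formulas by specializing Kronecker's interpolation formula. Sections 3 and 4 prove the converses by means of explicit systems. The almost complete intersections of Section 3 are a device known from work on the monomial conjecture [SS]. Results in a similar spirit are Ma's characterization of derived splinters by the vanishing of maps of Tor [Ma], and McDonald's splitting criterion for klt type [McD].

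## 1. Residual classes attached to the zeros.

For a domain $A$, let $A^+$ be its integral closure in $\overline K$. For an integral scheme $X$, define $X^+$ in the same way. Every integral surjective morphism to $X^+$ has a section. Hence every morphism $X'\to X$ of integral schemes lifts to a morphism $X'^+\to X^+$.

Fix a prime number $p$ and a power $q$ of $p$. We use the following results.

**(B1)** Let $X\to\operatorname{Spec}A$ be a proper morphism of Noetherian schemes. If $p=0$ in $A$, there is a finite surjection $Y\to X$ such that $H^i(X,\mathcal O)\to H^i(Y,\mathcal O)$ is zero for $i>0$ [Bh1, Theorem 1.5]. If both schemes are $p$-torsion free, there is a finite surjection $Y\to X$ such that $R\Gamma(X,\mathcal O/p)\to R\Gamma(Y,\mathcal O/p)$ factors through $H^0(Y,\mathcal O)/p$ [Bh2, Theorem 1.11].

**(B2)** If $R$ is an excellent regular domain with $p$ in its Jacobson radical, the $p$-adic completion of $R^+$ is flat over $R$ [Bh2, Theorem 5.16]. By localization, it follows that $R^+/p$ is flat over $R/p$ when $R$ is a polynomial ring over $\mathbf Z$.

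In this section $B=A^+$, where $A$ is a finitely generated domain over $\mathbf Z$. We call a closed subscheme of $\mathbf P^n_B$ *horizontal* if it is integral and dominates $\operatorname{Spec}B$.

**Lemma 1.1.** *To every horizontal $X$ one can attach a morphism*
$$
\tau_X:R\Gamma(X,\mathcal O_X)\longrightarrow B/q
$$
*in the derived category $D(B)$, extending the reduction map $B\to B/q$, with the following property. Let $\varphi:B\to B'$ be a homomorphism between two such rings, and let $X'\subset\mathbf P^n_{B'}$ be horizontal and map into $X$. Then pullback to $X'$, followed by $\tau_{X'}$, equals $\varphi\circ\tau_X$.*

**Proof.** Let $X_0$ be the image of $X$ in $\mathbf P^n_A$. Then $X^+=X_0^+$ is a limit of integral finite covers of $X_0$, and these are proper over $A$. So $H^0(X^+,\mathcal O)$ is a domain containing $B$ and integral over it, and therefore equals $B$.

Apply (B1) to all these covers and pass to the limit. We find that
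$$
B\otimes^L_{\mathbf Z}\mathbf Z/q\longrightarrow R\Gamma(X^+,\mathcal O)\otimes^L_{\mathbf Z}\mathbf Z/q
$$
is an isomorphism for $q=p$, and then for all $q$ by induction. Define $\tau_X$ as the composite
$$
R\Gamma(X,\mathcal O)\longrightarrow R\Gamma(X^+,\mathcal O)\otimes^L\mathbf Z/q\ \xleftarrow{\ \sim\ }\ B\otimes^L\mathbf Z/q\longrightarrow B/q .
$$
A lift $X'^+\to X^+$ maps this diagram to the corresponding diagram for $X'$, which gives the compatibility. $\diamondsuit$

Let $F_1,\dots,F_n\in B[x_0,\dots,x_n]$ be forms of degrees $D_1,\dots,D_n\ge1$. For any ring $M$ over which the $F_j$ are defined, put
$$
Q(M)=\big(M[x_0,\dots,x_n]/(F)\big)_\rho,\qquad J(F)=\det(\partial F_j/\partial x_l)_{1\le j,l\le n}.
$$

Let $\mathcal K$ be the Koszul complex of $F$ on $\mathbf P^n_B$, placed in degrees $-n,\dots,0$, and let $\mathcal C=R\Gamma(\mathbf P^n_B,\mathcal K(-1))$. The terms of $\mathcal K(-1)$ are sums of the bundles $\mathcal O(-1-D_I)$, where $I\subset\{1,\dots,n\}$ and $D_I=\sum_{i\in I}D_i$. Such a bundle has only $H^n$, which is free and dual to $B[x]_{D_I-n}$. So $\mathcal C$ is represented by a complex of finite free modules in degrees $0,\dots,n$. Its dual is the degree $\rho$ part of the Koszul complex of $F$ over $B[x]$. Consequently, for every $B$-algebra $M$,
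$$
\operatorname{Hom}_{D(B)}(\mathcal C,M)=Q(M),\tag{1.1}
$$
compatibly with base change.

Let $X$ be horizontal and contained in $\{F=0\}$. We define $\Delta_X\in Q(B/q)$ as the element that corresponds, under (1.1), to
$$
\mathcal C\xrightarrow{\ x_0\ }R\Gamma(\mathbf P^n_B,\mathcal K)\longrightarrow R\Gamma(X,\mathcal O_X)\xrightarrow{\ \tau_X\ }B/q.\tag{1.2}
$$
For a common zero $z\in\mathbf P^n(\overline K)$ of the $F_j$, we write $\Delta_z$ for the class attached to the closure of $z$.

**Lemma 1.2.** *One has $\Delta_z=0$, unless $z$ is an isolated zero lying in the affine space $x_0\ne0$.*

**Proof.** If $x_0(z)=0$, the composite $\mathcal K(-1)\to\mathcal K\to\mathcal O_{\overline{\{z\}}}$ is zero, so $\Delta_z=0$.

If $z$ is not isolated, it lies on an irreducible projective curve contained in $\{F=0\}$. This curve meets $x_0=0$ at some point $z'$. Let $X$ be its closure in $\mathbf P^n_B$. Lemma 1.1 gives $\Delta_z=\Delta_X=\Delta_{z'}=0$. $\diamondsuit$

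The next lemma is an integral form of Kronecker's formula. Let $R=\mathbf Z[u]$ be the ring of coefficients of the generic forms of degrees $D_1,\dots,D_n$. These forms have $D_1\cdots D_n$ common zeros $z_i$ over the fraction field of $R^+$, all simple and affine.

**Lemma 1.3.** *For the generic forms, $\sum_i\Delta_{z_i}=\pm J(F)$ in $Q(R^+/q)$.*

**Proof.** Put $B=R^+$. Over $\overline{\mathbf F}_p$ there is a system whose zeros are all simple and affine: take for $F_j$ a product of distinct factors $x_j-cx_0$. The image of $\{F=0,\ x_0J(F)=0\}\subset\mathbf P^n_R$ in $\operatorname{Spec}R$ is closed. Choose $s\in R$ vanishing on this image, but not at that system. Over $R[1/s]$, the scheme $\{F=0\}$ is then finite étale and contained in $x_0\ne0$. Over $B_s=B[1/s]$ it is the disjoint union of the sections $z_i\in B_s^n$.

We first show that $sx_0$ may be inverted. Consider $\{F_1=\dots=F_j=0\}$ in $\operatorname{Spec}\mathbf F_p[u,x]$, for $j\le n$. Over $x\ne0$ it is a vector subbundle of codimension $j$, while $\{x=0\}$ has codimension $n+1$. So this set is irreducible of codimension $j$. For $j=n$, the function $sx_0$ does not vanish identically on it. Hence $F_1,\dots,F_n,sx_0$ is a regular sequence in $\mathbf F_p[u,x]$.

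By (B2), this sequence is regular on $(B/p)[x]$. It is therefore regular on $(B/q)[x]$, which is an iterated extension of copies of $(B/p)[x]$. Thus $sx_0$ is not a zero divisor on $(B/q)[x]/(F)$. It is now enough to check that both sides of the formula take the same value in $B_s/q$ at each $z_i$.

Over $B_s$ the closure of $z_i$ is a section, and its map $\tau$ is reduction modulo $q$. Write
$$
F_j=\sum_{l=1}^nM^{(i)}_{jl}\,\ell_l,\qquad \ell_l=x_l-z_{il}x_0,
$$
with forms $M^{(i)}_{jl}$ of degree $D_j-1$ over $B_s$. The exterior powers of $M^{(i)}$ map $\mathcal K$ to the Koszul complex of $\ell$. This map is the identity in degree $0$, and is $\det M^{(i)}$ in degree $-n$. By (1.1) and (1.2),
$$
\Delta_{z_i}=\varepsilon\det M^{(i)}\quad\text{in }Q(B_s/q),
$$
where $\varepsilon$ is the scalar given by the same construction for the linear system $\ell$.

This scalar is defined over $\mathbf Z[z_{i1},\dots,z_{in}]$, with the $z_{il}$ regarded as indeterminates. It is a unit there, because the Koszul complex of $\ell$ resolves the section and $x_0$ does not vanish on the section. So $\varepsilon=\pm1$, independently of $i$.

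Finally, $\det M^{(i)}$ agrees with $J(F)$ at $z_i$. It vanishes at any other zero $z_{i'}$, since there $M^{(i)}$ kills the nonzero vector $z_{i'}-z_i$. $\diamondsuit$

## 2. Division formulas.

Given $P$ and the $D_j$, let $F_j$ be the homogenization of $P_j$ in degree $D_j$. The existence of a division (0.1) means exactly that $J(F)=0$ in $Q(A)$. We begin with a statement valid over every domain.

**Theorem 2.1.** *Let $A$ be a domain, $P$ a system over $A$ without isolated zeros, and $q$ a prime power. There are $C_j\in A^+[x]$ with $\deg C_j\le\rho-D_j$ and*
$$
J(P)\equiv\sum_jC_jP_j\pmod{qA^+[x]}.
$$

**Proof.** The absence of isolated zeros is unaffected by an extension of algebraically closed fields. We may therefore replace $A$ by the subring generated by the coefficients of $P$. Extend the specialization $R\to A$ to a homomorphism $\varphi:R^+\to A^+$.

The closure $X_i$ of the generic zero $z_i$ in $\mathbf P^n_{R^+}$ surjects onto $\operatorname{Spec}R^+$. Its fibre over $R^+\to\overline K$ therefore contains a point $z_i'\in\mathbf P^n(\overline K)$. This point is a common zero of the $F_j$, and its closure maps into $X_i$. Lemma 1.1 gives $\varphi(\Delta_{z_i})=\Delta_{z_i'}$, which is zero by Lemma 1.2. Applying $\varphi$ to Lemma 1.3, we get $J(F)=0$ in $Q(A^+/q)$. $\diamondsuit$

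**Theorem 2.2.** *A splinter whose maximal ideals all have positive residue characteristic satisfies (J\*).*

**Proof.** For each $q$, the congruence of Theorem 2.1 holds over some module-finite extension of $A$. Applying an $A$-linear retraction onto $A$, we get $J(F)\in qQ(A)$.

Let $\mathfrak m$ be a maximal ideal, of residue characteristic $p$. Since $Q(A)$ is a finite $A$-module, Krull's intersection theorem gives $\bigcap_kp^kQ(A)_{\mathfrak m}=0$. So $J(F)$ vanishes in every $Q(A)_{\mathfrak m}$, and hence in $Q(A)$. $\diamondsuit$

To pass to characteristic zero we use the following fact. For a system over a Noetherian ring, the points of the base whose fibre has an isolated zero form a constructible set. Indeed, this set is the image of the quasi-finite locus, which is open.

A normal domain $A$, essentially of finite type over a field $k$ of characteristic zero, is *of klt type* if $(\operatorname{Spec}A,\Gamma)$ is Kawamata log terminal for some effective $\mathbf Q$-divisor $\Gamma$. For such a ring of finite type, the general closed fibres of a model over a finitely generated subring of $k$ are strongly $F$-regular [Ta, Corollary 3.4]. Strongly $F$-regular domains are splinters [HH].

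**Theorem 2.3.** *A domain of klt type satisfies (J\*).*

**Proof.** Suppose that $P$ has no isolated zeros and that $J(F)\ne0$ in $Q(A)$. We may assume that $A$ is of finite type over $k$. Replacing $k$ by its algebraic closure in $K$, we may also assume that $A$ is geometrically integral.

Choose a model $A_\Lambda$ of $A$, containing the coefficients of $P$, over a finitely generated subring $\Lambda\subset k$. By constructibility, there is $0\ne c\in A_\Lambda$ such that no fibre of the system over $\{c\ne0\}$ has an isolated zero. After inverting an element of $\Lambda$, we may assume that:

- the closed fibres of $A_\Lambda$ are strongly $F$-regular domains in which $c\ne0$;
- the submodule $A_\Lambda J(F)\ne0$ of $Q(A_\Lambda)$, and the quotient by it, are free over $\Lambda$.

Let $A_\mu$ be a closed fibre. The second condition gives $J(F)\ne0$ in $Q(A_\mu)$. The first condition and Theorem 2.2 give $J(F)=0$ there, a contradiction. $\diamondsuit$

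In the setting of [BY], this controls the size of the quotients as well as their degrees. Let $\|\cdot\|$ be the Hermitian norm of the vector of coefficients.

**Corollary 2.1.** *There is a constant $\gamma=\gamma(D_1,\dots,D_n)$ such that every complex system without isolated zeros, with $\deg P_j\le D_j$, admits a division (0.1) in which*
$$
\|C_j\|\le\gamma\prod_{i\ne j}\|P_i\|.
$$

**Proof.** By homogeneity, we may assume that all $\|P_i\|=1$. The least norm of a solution of (0.1) is a semialgebraic function of $P$. Suppose that it is unbounded. Nash curve selection then gives a family $P(t)$, with coefficients in $\mathbf C\{t\}$ and algebraic over $\mathbf C(t)$, such that $P(t)$ has no isolated zeros for small $t>0$ and the least norm tends to infinity as $t\to0^+$.

These coefficients lie in the local ring $A\subset\mathbf C\{t\}$ of a point on a smooth algebraic curve. By constructibility, the system has no isolated zeros over the fraction field of $A$. Theorem 2.3 gives a solution over $A$. It stays bounded as $t\to0$, a contradiction. $\diamondsuit$

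## 3. Homogeneous systems and splinters.

The converse of Theorem 2.2 is elementary, and needs no assumption on the characteristic.

**Proposition 3.1.** *A Noetherian domain that satisfies (H) is a splinter.*

**Proof.** It suffices to split a module-finite extension $A'=A[\alpha_1,\dots,\alpha_m]$ that is a domain, since we may divide by a prime lying over zero. Let $L$ be the fraction field of $A'$, and let $\mathfrak n$ be the kernel of $K[Y_1,\dots,Y_m]\to L$. This maximal ideal has $m$ generators $r_1,\dots,r_m$, which we take in $A[Y]$. Choose monic polynomials $\chi_i$ over $A$ with $\chi_i(\alpha_i)=0$.

For any sufficiently large integer $D$, put
$$
G_i=Y_i^{D-2\deg\chi_i}\chi_i(Y_i)^2+r_i=Y_i^D+(\text{terms of lower degree}),\qquad S=A[Y]/(G).
$$
The ring $S$ surjects onto $A'$. It is free over $A$, with basis the monomials whose exponents are all less than $D$. Let $\lambda:S\to A$ be the coordinate along $(Y_1\cdots Y_m)^{D-1}$. Reduction modulo $(G)$ does not raise degrees. Hence $\lambda$ kills every polynomial of degree less than $m(D-1)$, and $\lambda(J(G))=D^m$.

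Since $G_i\equiv r_i$ modulo $\mathfrak n^2$, the Artinian ring $S\otimes_AK$ is a product $L\times S'$. Choose $H\in A[Y]$, of degree at most $m(D-1)$, whose image in this product is $(0,c)$ with $0\ne c\in A$.

Homogenize $H$ in degree $D^m$ and the $G_i$ in degree $D$. We get $m+1$ forms in $Y_0,\dots,Y_m$, with the common zero $(1,\alpha)$. Their Jacobian is a form of degree $D^m+m(D-1)-1$. By (H) it lies in their ideal. Taking homogeneous parts, we may assume that the coefficient $C$ of the homogenized $H$ has degree $m(D-1)-1$.

Now set $Y_0=1$. By Euler's identity, the Jacobian is congruent to $D^mH\,J(G)$ modulo $(G)$. So the element $w=D^mJ(G)-C$ of $S$ satisfies
$$
wH=0,\qquad\lambda(w)=D^{2m}.
$$
The kernel of $S\to A'$ lies in $0\times S'=H\cdot(S\otimes_AK)$, and $S$ is torsion free. Hence $w$ kills this kernel. The map $b\mapsto\lambda(wb)$ therefore induces an $A$-linear map $A'\to A$ that sends $1$ to $D^{2m}$.

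Repeat the construction with $D+1$. Since $D^{2m}$ and $(D+1)^{2m}$ are coprime, an integer combination of the two maps sends $1$ to $1$. $\diamondsuit$

Together with Theorem 2.2, this proves our first main result.

**Theorem 3.1.** *Let $A$ be a Noetherian domain whose maximal ideals all have positive residue characteristic. Then (J\*), (J) and (H) are equivalent, and they hold if and only if $A$ is a splinter.*

**Remark 3.1.** By Proposition 3.1, Netto's statement over regular domains implies the direct summand theorem of Hochster and André [Ho], [An]. So an input at least as strong as that theorem cannot be avoided in Section 1.

## 4. Pluricanonical forms and log terminal singularities.

In characteristic zero, the splinters are just the normal domains. Inhomogeneous systems detect much more.

Let $A$ be a domain essentially of finite type over a field $k$ of characteristic zero, and let $N$ be the transcendence degree of $K/k$. When $A$ is normal, let $\omega$ be the reflexive hull of $\Omega^N_{A/k}$, and let $\omega^{[r]}$ denote its reflexive powers.

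A *divisor over $A$* is a prime divisor $E$ on a normal scheme that is proper and birational over $\operatorname{Spec}A$. For $0\ne s\in\omega^{[r]}$, we write $\operatorname{ord}_E(s)$ for the order of $s$ along $E$ as a rational $r$-canonical form. When $\omega^{[r]}$ is invertible, $A$ is log terminal exactly when $\operatorname{ord}_E(s)>-r$ for all such $s$ and $E$.

**Proposition 4.1.** *Suppose that $A$ satisfies (J). Then $A$ is normal, and $\operatorname{ord}_E(s)>-r$ for every $r\ge1$, every $0\ne s\in\omega^{[r]}$ and every divisor $E$ over $A$.*

**Proof.** Splinters are normal, so normality follows from Proposition 3.1. Property (J) passes to localizations, as one sees by clearing denominators. We may thus assume that $(A,\mathfrak m)$ is local and that $E$ has centre $\mathfrak m$. We may also assume that $d=\dim A\ge2$, since otherwise $\operatorname{ord}_E(s)\ge0$.

We shall use (J) to write $s^{1/r}$ as the residue of a form with a simple pole on a family of curves. Adjunction will then show that $s^{1/r}$ is regular above $E$.

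*Step 1. A cyclic cover.* Choose nonzero $l_1,l_2\in\omega^{[-1]}$ and $e\in\omega$ so that no two of $s,l_1,l_2,e$ vanish along a common prime divisor. Let $U\subset\operatorname{Spec}A$ be the open set of regular points at which at most one of them vanishes. Its complement has codimension at least two. In $A[y_1,y_2]$, put
$$
\theta_1=y_1^r-l_1^rs,\qquad\theta_2=(el_2)y_1-(el_1)y_2,\qquad\theta_3=y_2^r-l_2^rs .
$$
The algebra $L=K[y]/(\theta_1,\theta_2)$ is finite étale over $K$, and $\theta_3=0$ in $L$. The $N$-form $\sigma=y_1/l_1=y_2/l_2$ over $L$ satisfies $\sigma^r=s$. The three minors
$$
m_1=J_y(\theta_2,\theta_3),\qquad m_2=J_y(\theta_3,\theta_1),\qquad m_3=J_y(\theta_1,\theta_2)
$$
are units of $L$. Let $T$ be the image of $A[y]$ in $L$; it is finite over $A$.

Near a point of $U$, let $\eta$ generate $\omega$. One of $l_1,l_2$ does not vanish there. So locally $T=A[t]/(t^r-s/\eta^r)$, with $t=\sigma/\eta$. In particular, $T$ is flat over $U$.

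Moreover, at each point of $\operatorname{Spec}T$ over $U$, *two of the $\theta_i$ generate the ideal of $T$ in $A[y]$*. If neither $e$ nor $l_1$ vanishes, take $\theta_1,\theta_2$. If neither $e$ nor $l_2$ vanishes, take $\theta_2,\theta_3$. If $e$ vanishes, take $\theta_1,\theta_3$: in that case $\operatorname{Spec}T$ and $\{\theta_1=\theta_3=0\}$ are both étale over $A$, so the first is open in the second.

*Step 2. Coordinates adapted to $E$.* The residue field of $E$ has transcendence degree $d-1$ over $A/\mathfrak m$. Choose $a_1,\dots,a_d\in\mathfrak m$ such that the quotients $z_i=a_i/a_1$, $2\le i\le d$, are units at $E$ with algebraically independent residues over $A/\mathfrak m$.

This property survives the addition to the $a_i$ of elements of a high power of $\mathfrak m$. By prime avoidance, applied in the order $a_3,\dots,a_d,a_1,a_2$, we may therefore assume that the $a_i$ form a system of parameters and that $V(a_3,\dots,a_d)\subset U\cup\{\mathfrak m\}$. Put
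$$
A'=A[x_2,\dots,x_d]_{\mathfrak m[x]},\qquad h_i=a_1x_i-a_i\quad(2\le i\le d),\qquad\Sigma=\operatorname{Spec}A'/(h_3,\dots,h_d).
$$

The elements $a_1,h_2,\dots,h_d$ form a system of parameters of the catenary local domain $A'$. So $\Sigma$ and $\Sigma\cap V(h_2)$ have pure dimensions $2$ and $1$, and $a_1$ vanishes on none of their components. After $a_1$ is inverted, their rings become localizations of $A[x_2]$ and of $A$, of dimension at most $1$ and $0$ respectively. A nonclosed point of $\Sigma$ where $a_1=0$ lies over $V(a_3,\dots,a_d)\setminus\{\mathfrak m\}$. We conclude:

**(a)** $\Sigma$ is irreducible of dimension $2$ and dominates $\operatorname{Spec}A$. Its nonclosed points lie over $U$.

**(b)** The only nonclosed point of $\Sigma$ where $h_2$ vanishes is the $K$-point $x_i=z_i$.

Let $\mathcal O_0$ be the image of $A'$ in $K$ under $x_i\mapsto z_i$. It is a one-dimensional local domain with maximal ideal $\mathfrak m\mathcal O_0$, dominated by the valuation ring of $E$. Let $\mathcal O$ be its integral closure in $L$. This is a regular ring, finite over $\mathcal O_0$, and it contains $T$.

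The ring $\mathcal O/\mathfrak m\mathcal O$ is a product of algebras $k_j[\epsilon]/(\epsilon^{n_j})$, where the $k_j$ are finite extensions of the residue field of $\mathcal O_0$. In characteristic zero such a product has a single generator over that field: take $(\alpha_j+\epsilon)_j$, where the $\alpha_j$ are primitive elements with distinct minimal polynomials. By Nakayama's lemma, $\mathcal O=\mathcal O_0[z_1]$ for some $z_1$.

Put $z=(z_1,\dots,z_d)\in L^d$. Choose $0\ne c\in A$ and $\psi\in A[y]$ with $\psi=cz_1$ in $L$, and put $h_1=cx_1-\psi(y)$.

There is $g\in A[x_1,\dots,x_d]$, monic in $x_1$ up to a unit of $A'$, such that
$$
g(z)=0,\qquad\frac{\partial g}{\partial x_1}(z)\in L^\times.\tag{4.1}
$$
Indeed, let $G\in A'[x_1]$ be a monic equation for $z_1$. Let $\chi\in A[x_1]$ be a nonzero constant multiple of the minimal polynomial of $z_1$ over $K$, which is separable. Take $G^2+\chi$ and clear its denominators by a unit of $A'$.

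*Step 3. The division.* Consider the system
$$
\theta_1,\quad\theta_2,\quad gh_1+\theta_3,\quad gh_2,\quad h_3,\ \dots,\ h_d
$$
in the $d+2$ variables $(y,x)$. Over $\overline K$, the first two equations give $r$ values of $y$, and $\theta_3$ vanishes at each. For each value, $h_3=\dots=h_d=0$ is a plane with coordinates $h_1,h_2$, whose origin lies on $g=0$. The zero set of the system in this plane is the curve $g=0$. So there is no isolated zero.

The Jacobian matrix is block triangular, with determinant
$$
J=m_3\,g\,(\delta g+\delta_1h_1+\delta_2h_2),
$$
where
$$
\delta=J_x(h_1,\dots,h_d)=ca_1^{d-1},\qquad\delta_1=J_x(g,h_2,\dots,h_d)=a_1^{d-1}\frac{\partial g}{\partial x_1},\qquad\delta_2=J_x(h_1,g,h_3,\dots,h_d).
$$
By (J), there are $C_1,\dots,C_4\in A[y,x]$ with
$$
J\equiv C_1\theta_1+C_2\theta_2+C_3(gh_1+\theta_3)+C_4gh_2\pmod{h_3,\dots,h_d}.\tag{4.2}
$$
We draw two consequences.

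First, read (4.2) in $L[x]/(h_3,\dots,h_d)=L[x_1,x_2]$. There $g$ is not a zero divisor, by (4.1). Cancelling $m_3g$, we get
$$
\delta g=b_1h_1+b_2h_2,\qquad b_1=\frac{C_3}{m_3}-\delta_1,\quad b_2=\frac{C_4}{m_3}-\delta_2.\tag{4.3}
$$
Differentiating in $x_1$ at $z$ gives
$$
b_1(z)=\delta_1(z).\tag{4.4}
$$

Second, reduce (4.2) modulo $g$. We get $\sum_{i=1}^3C_i\theta_i=0$ in the polynomial ring in $y$ over $A[x]/(g,h_3,\dots,h_d)$. Differentiating in $y$, we find $\sum_{i=1}^3C_i\,\partial\theta_i/\partial y_j=0$ in $T[x]/(g,h_3,\dots,h_d)$, for $j=1,2$. By Cramer's rule,
$$
C_3m_i=C_im_3\quad\text{in }T[x]/(g,h_3,\dots,h_d),\qquad i=1,2,3.\tag{4.5}
$$

*Step 4. A form with a simple pole.* The ring
$$
(T\otimes_AA')[x_1]/(g,h_3,\dots,h_d)
$$
is finite over $\Sigma$, and flat over the nonclosed points of $\Sigma$. It surjects onto $\mathcal O$ by $x\mapsto z$. Choose a maximal ideal $\mathfrak n$ of $\mathcal O$ whose valuation lies over that of $E$. Let $S$ be the localization of the displayed ring at the inverse image of $\mathfrak n$, and write $\mathcal O_{\mathfrak n}=S/\mathfrak a$.

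By (a) and (b), $S$ has dimension two and $\mathfrak a$ has height one. All minimal primes of $S$ lie over the generic point of $\Sigma$. By Step 1, the punctured spectrum $W$ of $S$ is locally a complete intersection in the affine space over $U$. Its equations are $g,h_3,\dots,h_d$ and two of the $\theta$'s.

Let $\omega_S$ be the canonical module of $S$ over $k$. It satisfies Serre's condition $S_2$, so $\omega_S=\Gamma(W,\omega_S)$. At a point of $W$ where $\theta_i$ is the omitted equation, the adjunction formula shows that $\omega_S$ is generated by
$$
\frac{\eta}{m_i}\wedge\kappa,\qquad\text{where}\quad\kappa=\frac{dx_1\wedge\dots\wedge dx_d}{dg\wedge dh_3\wedge\dots\wedge dh_d}.
$$
This expression is read in $\omega_S\otimes_AK$. That is legitimate because $W$ is Cohen–Macaulay and all its components dominate $\operatorname{Spec}A$. Similarly, $h_2$ is not a zero divisor on $W$, since it vanishes on no component.

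Consider the rational section
$$
\Phi=\frac{b_1}{h_2}\,\sigma\wedge\kappa
$$
of $\omega_S$. We claim that $\mathfrak a\Phi\subset\omega_S$. It is enough to check this at each point of $W$.

Suppose first that $h_2$ does not vanish at the point. By (4.3) and (4.5),
$$
b_1\,\sigma\wedge\kappa=(C_i-m_i\delta_1)\cdot\frac\sigma\eta\cdot\frac\eta{m_i}\wedge\kappa .
$$
Since $\sigma/\eta$ is regular, so is $\Phi$.

Suppose next that $h_2$ vanishes at the point. By (b), the point lies over the generic point of $\operatorname{Spec}A$. There $b_1$, $b_2$ and $\sigma\wedge\kappa$ are regular, and $\mathfrak a$ is generated by $h_1,h_2$. By (4.3),
$$
h_2\Phi=b_1\,\sigma\wedge\kappa,\qquad h_1\Phi=-b_2\,\sigma\wedge\kappa .
$$
This proves the claim.

*Step 5. Its residue.* Let $\omega_S^\bullet$ be the dualizing complex of $S$ over $k$ (see [Ha]). Its lowest cohomology is $\omega_S$, in degree $-N-1$. Applying $R\operatorname{Hom}_S(-,\omega_S^\bullet)$ to $0\to\mathfrak a\to S\to\mathcal O_{\mathfrak n}\to0$, we obtain the adjunction map
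$$
\operatorname{Hom}_S(\mathfrak a,\omega_S)\longrightarrow\omega_{\mathcal O_{\mathfrak n}}=\Omega^N_{\mathcal O_{\mathfrak n}/k}.
$$
By (4.1), $S_{\mathfrak a}$ is a discrete valuation ring with parameter $h_2$, and there $\kappa=\pm dh_2/\delta_1$. At this point the adjunction map is the Poincaré residue, up to sign. By (4.4) it sends $\Phi$ to $\pm\sigma$. Hence $\operatorname{ord}_{\mathfrak n}(\sigma)\ge0$.

Let $e_{\mathfrak n}$ be the ramification index of $\mathfrak n$ over $E$. Since $\sigma^r=s$, the Hurwitz formula gives
$$
e_{\mathfrak n}\big(\operatorname{ord}_E(s)+r\big)=r\big(\operatorname{ord}_{\mathfrak n}(\sigma)+1\big)>0.\qquad\diamondsuit
$$

**Theorem 4.1.** *Let $A$ be a normal domain, essentially of finite type over a field of characteristic zero. Suppose that $A$ is $\mathbf Q$-Gorenstein, or that $\dim A\le2$. Then (J\*) and (J) are equivalent, and they hold if and only if $A$ is log terminal.*

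**Proof.** A log terminal ring satisfies (J\*) by Theorem 2.3, and (J\*) implies (J). If $A$ satisfies (J) and is $\mathbf Q$-Gorenstein, it is log terminal by Proposition 4.1.

It remains to treat a ring of dimension at most two that satisfies (J). The case $r=1$ of Proposition 4.1 says that every section of $\omega$ stays regular on a resolution. As $A$ is Cohen–Macaulay, its singularities are rational. The local rings of a surface with rational singularities have finite class groups [Li, Proposition 17.1]. So $A$ is $\mathbf Q$-Gorenstein, and the previous case applies. $\diamondsuit$

**Remark 4.1.** Rational singularities are therefore not sufficient for (J): it fails on every rational surface singularity that is not log terminal. For rings of dimension at least three that are not $\mathbf Q$-Gorenstein, Theorem 2.3 and Proposition 4.1 both remain valid. We do not know whether (J) implies klt type for such rings.
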